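\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\p}{\partial}
\newcommand{\tN}{\tilde{N}}

\begin{document}
\title{\textbf{Non-perturbative Entanglement Thermodynamics for $T^2$-deformation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We derive a second law of entanglement thermodynamics for holographic $T^2$-deformed theories in $d\geq3$ dimensions, valid at finite deformation and far from the ground state. It bounds the entanglement entropy of a ball by an explicit nonlinear functional of the energy density inside the ball. The state may be inhomogeneous and time dependent. We assume the weak energy condition, an energy density below the top of the spectrum, a regular entanglement wedge with a maximal slice, and that enlarging the ball locally raises its entropy. The bound is exact in the ground state, to first order around it, and at the top of the thermal spectrum. It implies a Clausius inequality, in which the change of entropy is at most the bending energy of the entangling surface divided by the deformation temperature, plus a heat term with a cutoff dependent local temperature. The proof rests on a positive energy inequality for manifolds with a corner. We also show that a sharp law of this kind can hold only for round entangling surfaces.
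\end{abstract}

\newpage
\section{Introduction}
The Entanglement Entropy (EE) of a region in a local field theory is dominated by the area of the entangling surface $\Sigma$. The first correction is governed by the \emph{bending energy}
\be\label{bend}
\CE_\Sigma=\frac{1}{8(d-2)^2}\int_\Sigma K^2\, ,
\ee
where $K$ is the trace of the extrinsic curvature of $\Sigma$ and $d$ is the spacetime dimension.

The $T\bar T$ deformation \cite{Z,SZ,CNST} and its higher dimensional version, the $T^2$ deformation \cite{Taylor,HKST}, allow one to study this structure beyond local field theory. In the holographic description the deformed theory lives on a wall at a finite radius of AdS \cite{MMV}. Allameh and Faraji Astaneh \cite{AF} used this description to propose a set of laws of entanglement thermodynamics. Their first law says that the deformation shifts the ground state EE by $\CE_\Sigma/\tau$, where $\tau$ is a \emph{deformation temperature}. Their second law extends this to the inequality $\delta S_\Sigma\leq\CE_\Sigma/\tau$ along the spectrum. The evidence for it is perturbative: a short interval expansion in $d=2$, and the leading backreaction of a homogeneous scalar in higher dimensions. Other studies of excited states at finite cutoff, such as the first law for strips \cite{JPSW} and the two dimensional bounds of \cite{BR}, also concern homogeneous backgrounds.

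In an undeformed CFT there is a second law for arbitrary states. Positivity of relative entropy bounds the EE of a ball by a weighted integral of the energy density \cite{Casini,BCHM}. The authors of \cite{LLOSV,NSV} read this bound, and its monotonicity in the radius, as positive energy theorems for the entanglement wedge, and asked whether a bulk energy condition implies them. Fischetti and Wiseman \cite{FW} obtained a related bound in $d=3$ from inverse mean curvature flow, with a weight that is determined by the flow. All of this refers to the asymptotic boundary. The relative entropy argument needs the local modular Hamiltonian of the CFT vacuum, and it does not carry over to a deformed theory, where even boosted strong subadditivity fails \cite{LLST}.

In this note we prove a second law directly on the wall, with no expansion in the deformation or in the excitation. We state the outcome in advance. Let the wall be at $z=\epsilon$ and let $\Sigma$ be a sphere of radius $R\geq\epsilon$. Under the assumptions listed in section 2,
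\be\label{intro}
\delta S_\Sigma\ \leq\ \frac{1}{\tau}\CE_\Sigma+\pi\int_{|x|<R}d^{d-1}x\,\frac{R^2-x^2}{\sqrt{R^2+\epsilon^2}}\,T_{00}(x)\, .
\ee
Here $\delta S_\Sigma$ is measured from the ground state of the undeformed CFT. The inequality proposed in \cite{AF} therefore holds exactly whenever the last term is not positive, and in general this term supplies the missing heat. Equation \eqref{intro} is the linearization of a stronger bound, equation \eqref{second} below, which is our main result.

The paper is organized as follows. In section 2 we state the laws and examine their sharpness. In section 3 we prove the second law and then turn to non-spherical surfaces. Section 4 contains our conclusions.

\section{Entanglement Laws at finite deformation}
We take $d\geq3$, set the AdS radius to one and work with classical Einstein gravity. The ground state is the region $z\geq\epsilon$ of $ds^2=(dz^2+\eta_{ij}dx^idx^j)/z^2$, where $\epsilon^2$ is the cutoff $\rho_c$ of \cite{AF}. An excited state is a solution, possibly with matter, whose timelike boundary carries the same induced metric $\eta_{ij}/\epsilon^2$. We fix the slice $x^0=0$ of this wall and denote by $H$ its mean curvature along the outward normal of the wall. The energy density of the deformed theory is the Brown--York density \cite{MMV,HKST}
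\be\label{BY}
T_{00}=\frac{d-1-H}{8\pi G_N\,\epsilon^d}\, .
\ee

Let $B_r$ be the ball $|x|\leq r$ and $\Sigma_r$ its boundary, with Euclidean area $|\Sigma_r|=\Omega_{d-2}r^{d-2}$. The EE is $S(r)=\CA(M_r)/4G_N$, where $M_r$ is the extremal surface anchored on $\Sigma_r$ \cite{RT,HRT}. Let $\theta$ be the angle between $M_r$ and $B_r$ along $\Sigma_r$, so that $\cos\theta$ is the inner product of their outward unit conormals. By the first variation formula, an outward displacement $\delta r$ of the entangling surface changes the EE by
\be\label{var}
\frac{1}{4G_N\epsilon^{d-1}}\int_{\Sigma_r}\cos\theta\;\delta r\, .
\ee
In the ground state $M_r$ lies on the hemisphere $x^2+z^2=r^2+\epsilon^2$ and $\theta=\theta_0\equiv\arctan(r/\epsilon)$. We denote the corresponding entropy by $S_0(r)$.

Fix a radius $R$. We consider the states with the following properties.
\begin{itemize}
\item[(A1)] The bulk matter obeys the weak energy condition.
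\item[(A2)] $H>0$ on $B_R$. That is, $T_{00}$ is below the value at which the deformed spectrum becomes complex.
\item[(A3)] $S(r)$ is continuous on $[0,R]$ and $S(0)=0$. Apart from finitely many transition radii, $M_r$ is smooth and depends smoothly on $r$. For these $r$ and every $\delta>0$, $B_r\cup M_r$ bounds a smooth compact spacelike spin hypersurface $W$, with a corner along $\Sigma_r$, whose extrinsic curvature obeys $|\tr k|\leq\delta$.
\item[(A4)] At the same radii, every local outward displacement of $\Sigma_r$ raises the EE to first order. By \eqref{var} this means $\theta<\pi/2$.
\end{itemize}
At a moment of time symmetry, $W$ is just the region between the ball and its Ryu--Takayanagi surface, and $k=0$. In general, a maximal slice of the entanglement wedge that is $C^2$ up to its boundary provides $W$, after smoothing with the boundary held fixed. The use of a maximal slice to reach time dependent states follows \cite{FW}.\footnote{The existence of $W$ is a genuine restriction at finite cutoff, where extremal surfaces need not lie on a spacelike slice through the anchoring region \cite{GMW}.}

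Condition (A4) holds in and near the ground state. It also holds in every static background with spatial metric $d\rho^2+f(\rho)^2dx^2$. There the cylinders of constant $|x|$ are strictly mean convex and orthogonal to the wall, so the maximum principle keeps $M_r$ inside $|x|=r$, and Hopf's lemma makes the angle acute.

We define a \emph{local temperature} and the associated heat by
\be\label{heat}
\tau_R(x)=\frac{\sqrt{R^2+\epsilon^2}}{\pi(R^2-x^2)}\ \ ,\ \ Q(R)=\int_{B_R}d^{d-1}x\,\frac{T_{00}(x)}{\tau_R(x)}\, .
\ee
Let $S_{CFT}(R)$ be the ground state EE of the undeformed theory with the same cutoff. It is given by the part $z\geq\epsilon$ of the hemisphere $x^2+z^2=R^2$. The laws then take the following form.

\medskip\noindent
\textbf{First Law at finite deformation}\\
For $R\geq\epsilon$ and $\Sigma=\Sigma_R$, the deformation shifts the ground state EE by\footnote{This is the $\tau$ of \cite{AF}, with the number of degrees of freedom normalized as $1/G_N$. The case $d=4$ needs no separate treatment.}
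\be\label{first}
S_0-S_{CFT}=\frac{\Omega_{d-2}}{4G_N}\int_{R/\epsilon}^{\sqrt{1+R^2/\epsilon^2}}dy\,(y^2-1)^{\frac{d-3}{2}}\ \leq\ \frac1\tau\CE_\Sigma\ \ ,\ \ \tau=G_N\epsilon^{d-4}\, .
\ee
The ratio of the two sides tends to one as $\epsilon/R\to0$. Moreover, along any smooth family of states obeying (A1)--(A4) that passes through the ground state at $\lambda=0$, with $\lambda$ taking both signs, one has $\p_\lambda S=\p_\lambda Q$ at $\lambda=0$.

\medskip\noindent
\textbf{Second Law at finite deformation}\\
Define
\be\label{Theta}
\Theta(r)=\arctan\frac r\epsilon-\frac{4\pi G_N\,\epsilon^{d-1}}{(\epsilon^2+r^2)\,|\Sigma_r|}\int_{B_r}d^{d-1}x\,(2\epsilon^2+r^2+x^2)\,T_{00}(x)
\ee
and $\Theta_+=\max(\Theta,0)$. Every state obeying (A1)--(A4) satisfies
\be\label{second}
S(R)\ \leq\ \frac{1}{4G_N\epsilon^{d-1}}\int_0^R dr\,|\Sigma_r|\cos\Theta_+(r)\, .
\ee
In addition, $Q(r)-S(r)+S_0(r)$ is non-decreasing on $[0,R]$. In particular, with $\delta S_\Sigma=S-S_{CFT}$,
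\be\label{clausius}
S(R)-S_0(R)\leq Q(R)\ \ ,\ \ \text{and for $R\geq\epsilon$}\ \ \ \delta S_\Sigma\leq\frac1\tau\CE_\Sigma+Q(R)\, .
\ee

\medskip\noindent
\textbf{Third Law at finite deformation}\\
The local temperature is bounded below by $\sqrt{R^2+\epsilon^2}/\pi R^2$. Hence a state obeying (A1)--(A4), with $T_{00}\geq0$ and energy $E$ in the ball, satisfies the deformed Bekenstein bound
\be\label{third}
S(R)-S_0(R)\leq\frac{\pi R^2E}{\sqrt{R^2+\epsilon^2}}\, .
\ee

\medskip
Equation \eqref{first} is elementary. On a hemisphere of radius $\varrho$ the variable $y=\varrho/z$ brings the area element to the form $\Omega_{d-2}(y^2-1)^{(d-3)/2}dy$, which gives the equality. The integrand is at most $(R/\epsilon)^{d-3}$ and the interval has length at most $\epsilon/2R$. Both estimates are asymptotically exact, and $\CE_\Sigma=\Omega_{d-2}R^{d-4}/8$.

The remaining parts of the first and third laws follow from the second. The function $Q-S+S_0$ is non-negative and vanishes at $\lambda=0$, so it is stationary there. Equation \eqref{third} is immediate from \eqref{heat} and \eqref{clausius}. As $\epsilon\to0$, $1/\tau_R$ reduces to the familiar modular weight $\pi(R^2-x^2)/R$ \cite{BCHM}.

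Let us see how sharp \eqref{second} is. From now on we set $\epsilon=1$ by rescaling $x$. In the ground state $\Theta=\theta_0$ and the bound is an equality. Next consider the black brane, with spatial metric $dz^2/z^2(1-mz^d)+dx^2/z^2$. Here $H=(d-1)\gamma$ with $\gamma=\sqrt{1-m}$, and
\be
\Theta=\arctan r-(1-\gamma)\,\frac{r\,(d+1+d\,r^2)}{(d+1)(1+r^2)}\, .
\ee
There are three regimes in which the bound is saturated.

At first order in $m$ the change of area is $\frac m2\int_{M_R}z^d|\nabla\log z|^2$, where the gradient is taken along $M_R$. In the variable $u=|x|/z$ this gives
\be
S-S_0\simeq\frac{m\,\Omega_{d-2}}{8G_N}(1+R^2)^{\frac d2}\int_0^R\frac{u^d\,du}{(1+u^2)^{\frac{d+3}2}}=\frac{m\,\Omega_{d-2}R^{d+1}}{8G_N(d+1)\sqrt{1+R^2}}\, .
\ee
This is precisely $Q(R)$ for $T_{00}\simeq(d-1)m/16\pi G_N$.

For small balls and any $\gamma$, the minimal surface lies at depth $\gamma(r^2-x^2)/2+\CO(r^4)$ below the wall. Thus $\theta=\gamma r+\CO(r^3)$, which agrees with $\Theta=\gamma r+\CO(r^3)$. The bound reproduces the volume law and its first correction at every temperature.

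Finally, as $\gamma\to0$ the horizon reaches the wall and the EE becomes the volume of the ball over $4G_N$. At $\gamma=0$ we have $\Theta(0)=0$ and
\be
\Theta'=-\frac{r^2(d-2+d\,r^2)}{(d+1)(1+r^2)^2}<0\, .
\ee
So $\Theta_+=0$, and \eqref{second} is exact for all $R$.

The black brane also shows that the heat term in \eqref{clausius} cannot be dropped, since its EE grows like $R^{d-1}$ while $\CE_\Sigma$ scales like $R^{d-4}$.

\section{Deriving the second law along the spectrum}
By \eqref{var}, we need a lower bound on the angle $\theta$ in terms of the energy density. It comes from the following geometrical statement, in which $\CR$ denotes the scalar curvature.

\medskip\noindent
\textbf{Corner inequality}\\
\emph{Let $(W,g)$ be a compact connected spin manifold of dimension $d\geq3$ with $\CR\geq-d(d-1)$. Suppose that its boundary consists of two faces $B$ and $M$, meeting along $\Sigma=\p B=\p M$ at an interior angle $0<\theta<\pi/2$. Suppose that $M$ is minimal, and that $B$ is isometric to a Euclidean ball of radius $r$ and has outward mean curvature $H_B>0$. Then, with $\theta_0=\arctan r$,}
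\be\label{corner}
\int_B(2+r^2+x^2)\,(d-1-H_B)+2(1+r^2)\int_\Sigma(\theta-\theta_0)\ \geq\ 0\, .
\ee

\medskip
We will deduce this from the hyperbolic version of the Shi--Tam theorem \cite{ST1}, which was developed in \cite{WY,ST2} for $d=3$ and by Kwong \cite{Kwong} in all dimensions. We need it in the following form. Let a compact connected spin manifold have $\CR\geq-d(d-1)$ and a smooth boundary $\Gamma$ with mean curvature $H_\Gamma>0$. Suppose that $\Gamma$ is isometric to a closed hypersurface of $\mathbb{H}^d$ with positive principal curvatures $\kappa_i$ and mean curvature $H_0$. If $o$ is a point enclosed by that hypersurface and $U=\cosh\mathrm{dist}(o,\cdot)$, then\footnote{To read this off from \cite{Kwong}, let $\Gamma_\rho$ be the outer parallel hypersurfaces, and let $u^2d\rho^2+g_\rho$ be the metric with $\CR=-d(d-1)$ and $u=H_0/H_\Gamma$ at $\rho=0$. For $\mu(\rho)=\int_{\Gamma_\rho}UH_0(1-u^{-1})$ it is proved there that $\lim_{\rho\to\infty}\mu\geq0$ and that
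$\mu'=-\int_{\Gamma_\rho}u^{-1}(u-1)^2\big(U\sum_{i<j}\kappa_i\kappa_j+H_0\,\p_\rho U\big)$. Convexity gives $\p_\rho U>0$, so $\mu(0)\geq0$. The uniqueness of the embedding assumed in \cite{Kwong} is the classical rigidity of strictly convex hypersurfaces.}
\be\label{ST}
\int_\Gamma U\,(H_0-H_\Gamma)\geq0\, .
\ee

We double $W$ across $M$ and smooth the result. Doubling and rounding of corners are familiar tools in scalar curvature geometry \cite{Miao,Gromov}. The difficulty here is that \eqref{ST} needs an isometric embedding of the smoothed boundary, whereas $\theta$ is an arbitrary function on $\Sigma$. We therefore use a smoothing that keeps the boundary metric exactly rotationally symmetric.

\medskip\noindent
\textbf{Smoothing the double.}
Extend the inward radial unit vector of $B$ to a vector field on $W$ near $M$, transverse to $M$. Its flow gives a collar $M\times[0,t_0]$, with $t_0\leq r/2$, in which $\Sigma\times\{t\}$ is the sphere of radius $r-t$ in $B$. In this collar
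\be
g=N^2dt^2+q_{ij}\,(dp^i+X^idt)(dp^j+X^jdt)\, .
\ee
Along $B$ the vector $\p_t$ has unit length and is orthogonal to the spheres. Hence on $B$
\be\label{onB}
X=-c\,w\ \ ,\ \ N^2+c^2=1\ \ ,\ \ c|_{t=0}=\cos\theta>0\, ,
\ee
where $w$ is the outward unit normal of $\p M$ in the metric $q$. Let $A$ be the second fundamental form of the slices of constant $t$. Minimality of $M$ says that $\tr A=0$ at $t=0$.

The double of $W$ is a spin manifold containing $M\times[-t_0,t_0]$, and its boundary $\Gamma$ is a sphere made of two copies of $B$. Choose a smooth even function $a_1$ with $a_1(s)=|s|$ for $|s|\geq1$ and $a_1''>0$ for $|s|<1$. For small $\sigma>0$ put $a(t)=\sigma a_1(t/\sigma)$ and $b=a'$, and define
\be\label{smooth}
\begin{split}
g_\sigma&=\tN^2dt^2+q_{ij}\,(dp^i+bX^idt)(dp^j+bX^jdt)\, ,\\
\tN^2&=N^2+(1-b^2)|X|^2\, ,
\end{split}
\ee
where $N$, $X$ and $q$ are evaluated at $(p,a(t))$. This metric is smooth. It agrees with the doubled metric outside the strip $|t|\leq\sigma$. By \eqref{onB}, the metric that it induces on $\Gamma$ is
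\be\label{induced}
dt^2+\big(r-a(t)\big)^2d\Omega_{d-2}^2\ \ ,\ \ |t|\leq r\, .
\ee
All estimates below are uniform as $\sigma\to0$.

The slices of $g_\sigma$ have unit normal $n=(\p_t-bX)/\tN$ and second fundamental form $\tilde A=(bN/\tN)A$. The scalar curvature is
\be
\CR_\sigma=\CR_q-\frac{2\Delta_q\tN}{\tN}-2\,n(\tr\tilde A)-(\tr\tilde A)^2-|\tilde A|^2\, .
\ee
In the strip the only unbounded quantity is $b'=\CO(1/\sigma)$. It appears multiplied by $\tr A$, which is $\CO(\sigma)$ because $0<a\leq\sigma$ and $M$ is minimal. So $\CR_\sigma$ is bounded.

A small conformal change restores the lower bound on the curvature. Let $\chi(t)$ be a fixed even cutoff, equal to one for $|t|\leq t_0/2$ and to zero near $|t|=t_0$. Set
\be
\hat g=e^{2\phi}g_\sigma\ \ ,\ \ \phi(t)=C_2\,\sigma-2C_1\,\sigma\,\chi(t)\,a(t/2)\, ,
\ee
with $\phi$ constant outside the collar and $C_1,C_2>0$. Then $\phi$ and $\phi'$ are $\CO(\sigma)$. The second derivative $\phi''$ is bounded, it is at most $\CO(\sigma)$, and it is $\CO(\sigma)$ in absolute value for $|t|\geq2\sigma$. In the strip we have $b\phi'\leq0$ and $\phi''\leq-\frac12C_1\min_{|s|\leq1/2}a_1''$. Now
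\be
\begin{split}
e^{2\phi}\hat\CR&=\CR_\sigma-2(d-1)\Delta\phi-(d-1)(d-2)|\nabla\phi|^2\, ,\\
\Delta\phi&=\frac{\phi''}{\tN^2}+\phi'\Big(\frac{b\,b'|X|^2}{\tN^4}+\CO(1)\Big)\, .
\end{split}
\ee
Since $b'\geq0$ and $b\phi'\leq0$, the term containing $b'$ can only increase $\hat\CR$. A large $C_1$, independent of $\sigma$, therefore gives $\hat\CR\geq0$ in the strip. Outside the strip $e^{2\phi}\hat\CR\geq-d(d-1)-\CO(\sigma)$, with an error that does not depend on $C_2$. A large $C_2$ then gives $\hat\CR\geq-d(d-1)$ everywhere.

\medskip\noindent
\textbf{The mean curvature of the boundary.}
On $\Gamma$ define $\alpha$ by $\sin\alpha=bc$, so that $\cos\alpha=\tN$. In the metric $g_\sigma$ the unit tangent $\p_t$ and the outward normal $\nu$ are
\be
\p_t=\cos\alpha\;n-\sin\alpha\;w\ \ ,\ \ \nu=\cos\alpha\;w+\sin\alpha\;n\, .
\ee
Using $\nabla_nn=-\nabla^q\log\tN$, we find that the $\p_t\p_t$ component of the second fundamental form of $\Gamma$ is $\p_t\alpha+w(\tN)+\sin\alpha\,\tilde A(w,w)$. The directions along $\Sigma$ contribute $\tN K_q+\sin\alpha\,\tr_\Sigma\tilde A$, where $K_q$ is the mean curvature of $\p M$ in $(M,q)$. Hence
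\be\label{Hs}
H_\sigma=\p_t\alpha+w(\tN)+\tN K_q+\sin\alpha\;\tr\tilde A=\frac{b'c}{\tN}+\mathcal{G}(p,a,b^2)\, .
\ee
Here $\mathcal{G}$ is a smooth function that does not depend on $\sigma$. The same computation for the original metric shows that $\mathcal{G}=H_B$ when $b^2=1$.

There is thus an $\eta>0$ such that $\mathcal{G}\geq\frac12\min H_B$ wherever $|b|\geq1-\eta$. Where $|b|\leq1-\eta$, $b'$ is at least a positive constant times $1/\sigma$, while $c$ is bounded away from zero by \eqref{onB}. So $H_\sigma$ has a positive lower bound for small $\sigma$. The conformal change gives $H_\Gamma=e^{-\phi}\big(H_\sigma+\CO(\sigma)\big)$, which is positive as well.

Outside the strip $H_\Gamma=H_B+\CO(\sigma)$. Across the strip $\alpha$ runs from $-(\frac\pi2-\theta)$ to $\frac\pi2-\theta$, up to $\CO(\sigma)$, and the other terms in \eqref{Hs} are bounded. Therefore
\be\label{jump}
\int_{-\sigma}^\sigma H_\Gamma\,dt=\pi-2\theta+\CO(\sigma)
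\ee
at each point of $\Sigma$.

\medskip\noindent
\textbf{The reference embedding.}
By \eqref{induced}, $\hat g$ induces on $\Gamma$ the metric $ds^2+F^2d\Omega_{d-2}^2$, with $ds=e^\phi dt$, $F=e^\phi(r-a)$ and
\be
F_s=(r-a)\phi'-b\ \ ,\ \ F_{ss}=e^{-\phi}\big((r-a)\phi''-b\phi'-b'\big)\, .
\ee
In the collar $F$ is bounded away from zero, $|F_s|\leq1+\CO(\sigma)$ and $F_{ss}\leq\CO(\sigma)$. Outside the collar $F_s^2=1$ and $F_{ss}=0$. Thus $D\equiv1+F^2-F_s^2$ and $F-F_{ss}$ are positive away from the two poles. We embed $\Gamma$ in the hyperboloid $\mathbb{H}^d\subset\mathbb{R}^{1,d}$ by
\be
Y=\big(\sqrt{1+F^2}\cosh\zeta,\ \sqrt{1+F^2}\sinh\zeta,\ F\hat x\big)\ \ ,\ \ \zeta_s=\frac{\sqrt D}{1+F^2}\, ,
\ee
where $\hat x\in S^{d-2}$ and $\zeta=0$ at $t=0$. This map is isometric, and it is injective because $\zeta$ is monotonic. Its principal curvatures are
\be
\kappa_1=\frac{F-F_{ss}}{\sqrt D}\ \ ,\ \ \kappa_2=\dots=\kappa_{d-1}=\frac{\sqrt D}{F}\, .
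\ee
Near the poles they all equal one, and the image is a smooth piece of a horosphere. The image is therefore a closed strictly convex hypersurface. By symmetry it encloses $o=(1,0,\dots,0)$, for which $U=Y^0$.

Now let $\sigma\to0$ and write $|x|=r-|t|$. Then $F\to|x|$ and $|\zeta|\to\frac12\log\frac{1+r^2}{1+x^2}$ uniformly, so that
\be
U\to\frac{2+r^2+x^2}{2\sqrt{1+r^2}}\, .
\ee
Outside the strip $H_0$ is bounded and converges pointwise to $d-1$. Across the strip only the $b'$ term of $\kappa_1$ survives, and
\be\label{jump0}
\int_{-\sigma}^\sigma H_0\,dt\ \to\ \int_{-1}^1\frac{db}{\sqrt{1+r^2-b^2}}=\pi-2\theta_0\, .
\ee
All the hypotheses of \eqref{ST} hold for $\hat g$. Using \eqref{jump} and \eqref{jump0}, its limit is
\be
\int_B\frac{2+r^2+x^2}{\sqrt{1+r^2}}\,(d-1-H_B)+2\sqrt{1+r^2}\int_\Sigma(\theta-\theta_0)\geq0\, .
\ee
This proves the corner inequality.

\medskip\noindent
\textbf{From the corner to the entropy.}
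Fix a radius $r\leq R$ that is not a transition radius. Take the slice $W$ of (A3), keeping only the component that contains $B_r$. The Hamiltonian constraint and (A1) give
\be
\CR\geq-d(d-1)+|k|^2-(\tr k)^2\geq-d(d-1)-\delta^2\, .
\ee
Since $M_r$ is extremal in spacetime, it is minimal in $W$. The ball $B_r$ is totally geodesic in the wall, so its mean curvature vector points along the normal of the wall. The outward normal of $B_r$ in $W$ differs from that normal by a boost of some rapidity $\xi$. By (A2),
\be
H_B=H\cosh\xi\geq H>0\, .
\ee
The interior angle of $W$ is $\theta$, whichever slice is chosen, and it is acute by (A4).

We apply \eqref{corner} to the metric $\big(1+\frac{\delta^2}{d(d-1)}\big)g$, replace $H_B$ by its lower bound $H$, and send $\delta\to0$. With \eqref{BY} and \eqref{Theta}, the result is a bound on the average angle,
\be
\bar\theta\equiv\frac{1}{|\Sigma_r|}\int_{\Sigma_r}\theta\ \geq\ \Theta(r)\, .
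\ee
In particular $\Theta_+\leq\bar\theta<\pi/2$. The cosine is concave and decreasing on $[0,\pi/2]$, so \eqref{var} and Jensen's inequality give
\be\label{diff}
4G_N\,S'(r)=\int_{\Sigma_r}\cos\theta\ \leq\ |\Sigma_r|\cos\bar\theta\ \leq\ |\Sigma_r|\cos\Theta_+\, .
\ee
Since $S$ is continuous through the transitions, integration yields \eqref{second}.

The function $\Theta\mapsto\cos\Theta_+$ is concave on $(-\infty,\pi/2]$, so it lies below its tangent at $\theta_0$. Using $\sin\theta_0=r/\sqrt{1+r^2}$, we obtain
\be
S'-S_0'\ \leq\ \frac{|\Sigma_r|}{4G_N}\sin\theta_0\,(\theta_0-\Theta)=\pi\int_{B_r}\frac{r\,(2+r^2+x^2)}{(1+r^2)^{3/2}}\,T_{00}=Q'(r)\, .
\ee
The last step follows by differentiating \eqref{heat}, whose weight vanishes on $\Sigma_r$. This proves the monotonicity of $Q-S+S_0$, and \eqref{clausius} follows with the help of \eqref{first}. The proof of the second law is complete.

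If the surfaces $M_r$ are rotationally symmetric and $T_{00}\geq0$, assumption (A4) can be dropped. In that case $\theta$ is constant on $\Sigma_r$. At a radius where $\theta\geq\pi/2$ we have $S'\leq0$ and $\Theta\leq\theta_0$, so the inequality $4G_NS'\leq|\Sigma_r|\cos\Theta_+$ holds trivially.

\medskip
It remains to ask whether other entangling surfaces admit a law of the same type. It was observed in \cite{BCHM} that, without spherical symmetry, components of the stress tensor other than $T_{00}$ can enter the EE at linear order. The following statement shows that this happens for every shape that is not round.

\medskip\noindent
\textbf{Only spheres obey a sharp Clausius inequality}\\
\emph{Let $\Sigma$ be a smooth closed entangling surface whose minimal surface $M$ in the ground state is unique and smooth. Suppose that for some continuous, compactly supported weight $v$ the inequality $S-S_0\leq2\pi\int v\,T_{00}$ holds for all time symmetric, matter free initial data close to the ground state. Then every component of $\Sigma$ is a round sphere.}

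\medskip
To prove this, let $g_0$ be the hyperbolic metric on $z\geq1$, and let $h$ be a symmetric tensor with compact support in $z>1$. The operator $-\Delta+d$ with Dirichlet conditions is invertible on bounded H\"older functions. By the implicit function theorem, for small $\lambda$ of either sign there are initial data
\be
g_\lambda=e^{2\psi_\lambda}(g_0+\lambda h)\ \ ,\ \ \CR=-d(d-1)\ \ ,\ \ \psi_\lambda|_{z=1}=0\, .
\ee
The derivative $\dot\psi$ at $\lambda=0$ solves
\be
2(d-1)(-\Delta+d)\dot\psi=-\CR'(h)\ \ ,\ \ \CR'(h)=\nabla^i\nabla^jh_{ij}-\Delta\tr h+(d-1)\tr h\, .
\ee
On the wall $\dot H=(d-1)\p_\nu\dot\psi$. Since $M$ is the unique minimizer, the derivative of the minimal area is obtained by holding $M$ fixed, which gives $\dot\CA=\int_M\big(\frac12\tr_Mh+(d-1)\dot\psi\big)$.

Let $G$ be the Dirichlet Green function of $-\Delta+d$, and put
\be
V(p)=-\int_MG(\cdot,p)-\int_{z=1}v\,\p_\nu G(\cdot,p)\, .
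\ee
In $z>1$ this function is continuous and satisfies $(\Delta-d)V=\delta_M$. Solving for $\dot\psi$ with $G$, we find
\be
4G_N\,\frac{d}{d\lambda}\Big(S-2\pi\int v\,T_{00}\Big)\Big|_{\lambda=0}=\frac12\int_M\tr_Mh+\frac12\int V\,\CR'(h)\, .
\ee
The assumed inequality holds for both signs of $\lambda$, so this expression vanishes for all $h$. Taking $h$ supported away from $M$ and integrating by parts, we get $\nabla_i\nabla_jV=Vg_{0\,ij}$ off $M$.

The local solutions of this equation are the linear functions of the hyperboloid coordinates $Y$. Near a point of $M$, the function $V$ is therefore given by two linear functions $V_\pm$, one on each side. They agree on $M$ by continuity, and they are distinct because of the source $\delta_M$. So $M$ lies locally in the totally geodesic hypersurface $V_+=V_-$. By analyticity, each component of $M$ lies in one such hypersurface. These meet the wall in round spheres or in planes, and planes are excluded because $\Sigma$ is closed. This proves the statement.

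\section{Conclusion}
We have shown that the entanglement thermodynamics of a holographic $T^2$-deformed theory has a second law that survives beyond perturbation theory. For a ball, the EE is bounded by a nonlinear functional of the energy density, and the bound interpolates between the exact ground state entropy and the volume law at the top of the spectrum. Its tangent at the ground state is a Clausius inequality with two terms. One is the energy of decomposition of \cite{AF}, which accounts for the deformation. The other is a heat term, which accounts for the excitation.

The mechanism is geometrical. The growth of the EE with the radius is set by the angle at which the extremal surface meets the wall. When the entanglement wedge is doubled, this angle becomes a concentrated contribution to the Brown--York energy. Positivity of the total energy then limits how far the angle can close at a given energy density. The argument uses only the geometry inside the wedge, and it makes no reference to an asymptotic boundary.

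Several questions remain open. We do not know whether (A4) can be removed for general states. Our proof needs it because an obtuse angle would make the doubled boundary concave along its edge. The weak energy condition excludes scalars of negative mass squared, so the relevant operators among those considered in \cite{AF} are not covered. We have also assumed, rather than proved, the existence of maximal slices for time dependent wedges. Finally, our last result shows that a sharp second law for non-spherical surfaces must involve more than the energy density, and it would be interesting to identify the additional data.

\begin{thebibliography}{99}
\bibitem{Z} A.~B.~Zamolodchikov, \emph{Expectation value of composite field $T\bar T$ in two-dimensional quantum field theory}, hep-th/0401146.
\bibitem{SZ} F.~A.~Smirnov and A.~B.~Zamolodchikov, \emph{On space of integrable quantum field theories}, arXiv:1608.05499.
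\bibitem{CNST} A.~Cavagli\`a, S.~Negro, I.~M.~Sz\'ecs\'enyi and R.~Tateo, \emph{$T\bar T$-deformed 2D quantum field theories}, arXiv:1608.05534.
\bibitem{Taylor} M.~Taylor, \emph{TT deformations in general dimensions}, arXiv:1805.10287.
\bibitem{HKST} T.~Hartman, J.~Kruthoff, E.~Shaghoulian and A.~Tajdini, \emph{Holography at finite cutoff with a $T^2$ deformation}, arXiv:1807.11401.
\bibitem{MMV} L.~McGough, M.~Mezei and H.~Verlinde, \emph{Moving the CFT into the bulk with $T\bar T$}, arXiv:1611.03470.
\bibitem{AF} K.~Allameh and A.~Faraji Astaneh, \emph{Energy of decomposition and entanglement thermodynamics for $T^2$-deformation}, arXiv:2212.02816.
\bibitem{JPSW} H.-S.~Jeong, W.-B.~Pan, Y.-W.~Sun and Y.-T.~Wang, \emph{Holographic study of $T\bar T$ like deformed HV QFTs: holographic entanglement entropy}, arXiv:2211.00518.
\bibitem{BR} A.~Banerjee and P.~Roy, \emph{Bounds on $T\bar T$ deformation from entanglement}, arXiv:2404.16946.
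\bibitem{Casini} H.~Casini, \emph{Relative entropy and the Bekenstein bound}, arXiv:0804.2182.
\bibitem{BCHM} D.~D.~Blanco, H.~Casini, L.-Y.~Hung and R.~C.~Myers, \emph{Relative entropy and holography}, arXiv:1305.3182.
\bibitem{LLOSV} N.~Lashkari, J.~Lin, H.~Ooguri, B.~Stoica and M.~Van Raamsdonk, \emph{Gravitational positive energy theorems from information inequalities}, arXiv:1605.01075.
\bibitem{NSV} D.~Neuenfeld, K.~Saraswat and M.~Van Raamsdonk, \emph{Positive gravitational subsystem energies from CFT cone relative entropies}, arXiv:1802.01585.
\bibitem{FW} S.~Fischetti and T.~Wiseman, \emph{A bound on holographic entanglement entropy from inverse mean curvature flow}, arXiv:1612.04373.
\bibitem{LLST} A.~Lewkowycz, J.~Liu, E.~Silverstein and G.~Torroba, \emph{$T\bar T$ and EE, with implications for (A)dS subregion encodings}, arXiv:1909.13808.
\bibitem{RT} S.~Ryu and T.~Takayanagi, \emph{Holographic derivation of entanglement entropy from AdS/CFT}, hep-th/0603001.
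\bibitem{HRT} V.~E.~Hubeny, M.~Rangamani and T.~Takayanagi, \emph{A covariant holographic entanglement entropy proposal}, arXiv:0705.0016.
\bibitem{GMW} B.~Grado-White, D.~Marolf and S.~J.~Weinberg, \emph{Radial cutoffs and holographic entanglement}, arXiv:2008.07022.
\bibitem{ST1} Y.~Shi and L.-F.~Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Diff. Geom. \textbf{62} (2002) 79.
\bibitem{WY} M.-T.~Wang and S.-T.~Yau, \emph{A generalization of Liu--Yau's quasi-local mass}, Comm. Anal. Geom. \textbf{15} (2007) 249.
\bibitem{ST2} Y.~Shi and L.-F.~Tam, \emph{Rigidity of compact manifolds and positivity of quasi-local mass}, Class. Quant. Grav. \textbf{24} (2007) 2357.
\bibitem{Kwong} K.-K.~Kwong, \emph{On the positivity of a quasi-local mass in general dimensions}, Comm. Anal. Geom. \textbf{21} (2013) 847, arXiv:1207.7333.
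\bibitem{Miao} P.~Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, math-ph/0212025.
\bibitem{Gromov} M.~Gromov, \emph{Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. \textbf{12} (2014) 1109.
\end{thebibliography}

\end{document}
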